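# Higher-order isotonicity and submodularity for differential operators of Laguerre–Pólya type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borcea proved that $1-\lambda D$ preserves majorization of the zeros of real-rooted polynomials, and Borcea and Brändén extended this to general hyperbolicity preservers. We show that these results are the case $k=2$ of a theorem valid in every order $k$. For $\lambda\ne0$, the operator $1-\lambda D$ preserves the $k$-convex order in degree $n$ if and only if $k\le3$ or $n\le k+1$. We also prove that the sum of the $j$ largest zeros is submodular under operators of Laguerre–Pólya type, for every $j$. For these operators, this establishes the majorization case of a conjecture of Leake and Ryder.

## 1. Introduction

Let $\mathcal H_n$ be the set of monic real-rooted polynomials of degree $n$, and let $D=d/dz$. Write $x_1(P)\ge x_2(P)\ge\cdots$ for the zeros of a real-rooted polynomial $P$, and put
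$$\sigma_j(P)=x_1(P)+\dots+x_j(P).$$
The Laguerre–Pólya class $\mathcal{LP}$ consists of the nonzero locally uniform limits of real polynomials with only real zeros. The finite free convolution
$$p\boxplus_n r=\frac1{n!}\sum_{i=0}^n p^{(n-i)}(0)\,r^{(i)}$$
maps $\mathcal H_n\times\mathcal H_n$ to $\mathcal H_n$ [10].

For $k\ge2$ and $P,Q\in\mathcal H_n$, write $Q\preceq_kP$ if
$$\sum_i f(x_i(Q))\le\sum_i f(x_i(P))\qquad\text{for all }f\in C^k(\mathbb R)\text{ with }f^{(k)}\ge0 .$$
This is the *$k$-convex order*. For $k=2$ it is majorization, also called the spectral order.

### Previous results

* Borcea [1] proved that $Q\preceq_2P$ implies $Q-\lambda Q'\preceq_2P-\lambda P'$. He deduced the same for all operators $\varphi(D)$ with $\varphi\in\mathcal{LP}$.
* Borcea and Brändén [2] classified the linear operators that preserve $\preceq_2$, using the Helton–Vinnikov theorem.
* Soong [13] proved that the free additive convolution of probability measures preserves every $k$-convex order. His proof uses subordination and mixtures of measures, and does not cover polynomials of a fixed degree.
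* Leake and Ryder [8] conjectured Horn-type inequalities for triples $p,q,r\in\mathcal H_n$. The majorization case of their conjecture is
$$\sigma_j(p\boxplus_nq\boxplus_nr)+\sigma_j(r)\le\sigma_j(p\boxplus_nr)+\sigma_j(q\boxplus_nr).\tag{1}$$
They proved (1) for $j=1$, which also gives $j=n-1$ by reflection.

### New results

Let $n,m\ge1$. Call a linear operator $T$ on real polynomials of degree at most $n$ *admissible* if $T(\mathcal H_n)\subseteq\mathcal H_m$ and
$$T(z^{n-j})=\gamma_jz^{m-j}+\text{lower terms},\qquad\gamma_j\ge0\quad(0\le j\le n).$$
For $j>m$ this means that $T(z^{n-j})=0$, and we set $\gamma_j=0$.

Examples are $1-\lambda D$, the normalized operators $\varphi(D)$ with $\varphi\in\mathcal{LP}$, and convolution $\boxplus_n$ with any element of $\mathcal H_n$. By [2, Theorem 1, Lemma 3, Remarks 1–2], every majorization preserver of rank greater than two is admissible, up to a scalar factor and the reflection $z\mapsto-z$.

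A *$k$-transfer* is a replacement
$$Sq\ \longmapsto\ S(q-c),\qquad S\in\mathcal H_{n-k},\quad q,\ q-c\in\mathcal H_k,\quad c\ge0 .$$
It moves $k$ zeros and keeps their first $k-1$ power sums fixed. Let $\trianglelefteq_k$ be the smallest reflexive, transitive and closed relation on $\mathcal H_n$ such that $Sq\trianglelefteq_kS(q-c)$ for all $k$-transfers. The 2-transfers are the inverses of the Hardy–Littlewood–Pólya pinches, so $\trianglelefteq_2$ is majorization [6].

**Theorem 1.** Let $T$ be admissible and $k\ge2$. If $Q\trianglelefteq_kP$, then $TQ\trianglelefteq_kTP$. In particular, $TQ\preceq_kTP$.

The case $k=2$ is the isotonicity theorem of [1, 2]. Our proof does not use the Helton–Vinnikov theorem. The next result determines exactly when the hypothesis can be weakened to $Q\preceq_kP$.

**Theorem 2.** Let $k\ge2$.

(a) If $k\le3$ or $n\le k+1$, every admissible operator preserves $\preceq_k$ on $\mathcal H_n$.

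(b) If $k\ge4$ and $n\ge k+2$, neither $D/n$ nor any $1-\lambda D$ with $\lambda\ne0$ preserves $\preceq_k$ on $\mathcal H_n$.

Distinct polynomials that are comparable in $\preceq_3$ have the same second power sum, so they are incomparable in $\preceq_2$. Thus [1, 2] do not apply to any such pair. Theorem 2 also shows that the analogue of Soong's theorem for $\boxplus_n$ holds in all degrees precisely when $k\le3$.

**Theorem 3.** Let $\varphi,\psi\in\mathcal{LP}$, $P\in\mathcal H_n$ and $1\le j\le\deg\varphi(D)\psi(D)P$. Then
$$\sigma_j\big(\varphi(D)\psi(D)P\big)+\sigma_j(P)\le\sigma_j\big(\varphi(D)P\big)+\sigma_j\big(\psi(D)P\big).$$

Taking $\varphi(0)=\psi(0)=1$, this proves (1) for all $j$ and all $r$ when $p=\varphi(D)z^n$ and $q=\psi(D)z^n$. We do not prove (1) for arbitrary $p,q$, nor the other inequalities conjectured in [8].

Theorem 3 also makes Borcea's inequality two-sided along orbits. Suppose that $\varphi(0)=\psi(0)=1$, $\psi'(0)=0$ and $P=\psi(D)Q$. Then
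$$0\le\sigma_j(\varphi(D)P)-\sigma_j(\varphi(D)Q)\le\sigma_j(P)-\sigma_j(Q),$$
where the lower bound is from [1]. The choice $\varphi=\psi=z$ shows that $\sigma_j(P^{(l)})$ is a concave function of $l\in\{0,\dots,n-j\}$.

## 2. Transfers and the $k$-convex order

In this section $x_i=x_i(Q)$, $y_i=x_i(P)$ and $d_i=y_i-x_i$. By Taylor's formula, $Q\preceq_kP$ if and only if the power sums of orders $1,\dots,k-1$ agree and
$$W(t):=\sum_i(y_i-t)_+^{k-1}-\sum_i(x_i-t)_+^{k-1}\ge0\qquad(t\in\mathbb R).\tag{2}$$
When these power sums agree, $W$ has compact support and
$$W(t)=(-1)^k\Big(\sum_i(t-y_i)_+^{k-1}-\sum_i(t-x_i)_+^{k-1}\Big).\tag{3}$$
Inspecting (2) and (3) near the ends of the support gives:

(∗) If $Q\preceq_kP$ and $Q\ne P$, then the first nonzero $d_i$ is positive and the last has sign $(-1)^{k-1}$.

**Motion of zeros.** Let $A\in\mathcal H_n$ have zeros $a_1\ge\dots\ge a_n$. For $I\subseteq\{1,\dots,n\}$ put $A_I=A/\prod_{i\in I}(z-a_i)$. If the zeros are simple and $\deg R<n$, the zeros of $A-tR$ have velocities $R(a_i)/A'(a_i)$ at $t=0$. For $R=A_I$ the velocity vector is $V_I(a)$, where
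$$V_I(a)_i=\prod_{l\in I\setminus\{i\}}(a_i-a_l)^{-1}\quad(i\in I),\qquad V_I(a)_i=0\quad(i\notin I).$$
Consequently
$$\sum_if'(a_i)V_I(a)_i=f'[a_i:i\in I],\tag{4}$$
a divided difference. It is nonnegative when $|I|=k$ and $f^{(k)}\ge0$.

Now let $q\in\mathcal H_k$ have zeros $a_1\ge\dots\ge a_k$ and critical points $w_1\ge\dots\ge w_{k-1}$. Then $(-1)^iq(w_i)\ge0$. Put $c^*=\min_{i\text{ even}}q(w_i)$, with $c^*=\infty$ if $k=2$. The signs of $q(w_i)-t$ give the following facts.

* For $t\ge0$, the polynomial $q-t$ is real-rooted exactly when $t\le c^*$. Its zeros are simple for $0<t<c^*$.
* We have $c^*>0$ exactly when $a_i>a_{i+1}$ for every even $i<k$. If $c^*$ is finite, one of these pairs collides at $t=c^*$.
* As $t$ increases, the zeros with odd index move right and those with even index move left.

By (4), every $k$-transfer is increasing for $\preceq_k$. Since $\preceq_k$ is closed and transitive, $Q\trianglelefteq_kP$ implies $Q\preceq_kP$.

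Part (ii) of the next lemma is due to Hardy, Littlewood and Pólya for $k=2$, and to Brady [3] in the other cases. The sign condition in (i) goes back to Karlin and Novikoff [7]. We include proofs, apart from the classical case $k=2$ of (ii).

**Lemma 4.** (i) Suppose that $P\ne Q$ have equal power sums of orders $1,\dots,k-1$. Then $(d_i)$ has at least $k-1$ sign changes. If it has exactly $k-1$ and its first nonzero term is positive, then $Q\trianglelefteq_kP$.

(ii) If $k\le3$ or $n\le k+1$, the relations $\trianglelefteq_k$ and $\preceq_k$ coincide on $\mathcal H_n$.

*Proof.* (i) Let $J_i$ be the open interval between $x_i$ and $y_i$. If $i<l$ and $d_id_l<0$, then $J_i$ lies to the right of $J_l$. This property persists when the $x_i$ are moved towards the $y_i$, keeping their labels.

If there were fewer than $k-1$ sign changes, some polynomial $g$ of degree at most $k-2$ would have the sign of $d_i$ on every $J_i$. Then $\sum_i\int_{x_i}^{y_i}g>0$, contradicting the equality of the power sums.

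Under the further hypothesis, choose $i_1<\dots<i_k$ at which the signs are $+,-,+,\dots$. Then $x_{i_1}\ge\dots\ge x_{i_k}$, and for even $l<k$,
$$x_{i_l}>y_{i_l}\ge y_{i_{l+1}}>x_{i_{l+1}}.$$
A transfer on these $k$ zeros moves each towards its target $y_{i_l}$. It can be continued until one of them reaches its target, which reduces the number of nonzero $d_i$. By the preceding paragraph, either all $d_i$ now vanish or all $k$ sign blocks survive. Induction completes the proof.

(ii) Let $Q\preceq_kP$ and $Q\ne P$. If $n\le k+1$, then $(d_i)$ has $k-1$ or $k$ sign changes. By (∗) the number is $k-1$, so (i) applies.

Let $k=3$. The set $\{R:Q\trianglelefteq_3R\preceq_3P\}$ is compact, since it is closed and the second power sum is fixed. Replace $Q$ by an element of this set with maximal third power sum. Suppose that still $Q\ne P$.

The function $W\ge0$ is $C^1$ and piecewise quadratic. Away from the zeros of $PQ$ we have $W''=2N$, where
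$$N(t)=\#\{i:y_i>t\}-\#\{i:x_i>t\}.$$
Let $\alpha$ be the left end of the support of $W$. Just to its right, $W=N_0(t-\alpha)^2$ with an integer $N_0\ge1$. Since $N$ jumps upwards only at zeros of $Q$, we have $Q(\alpha)=0$.

Let $\beta$ be the first zero of $W$ after $\alpha$. As $W'(\alpha)=W'(\beta)=0$, we have $N\le-1$ somewhere in $(\alpha,\beta)$, while $N\ge1$ just to the left of $\beta$. Hence $Q$ has two zeros $b\ge b'$ in $(\alpha,\beta)$, counted with multiplicity.

Apply a transfer with small parameter $c>0$ to $b\ge b'>\alpha$, obtaining $Q_c$. Let $W_c$ be the function (2) for the pair $Q,Q_c$. It is supported in a fixed compact subinterval of $[\alpha,\beta)$ and tends uniformly to zero as $c\to0$. By (3), $W_c(t)\le(t-\alpha)_+^2$ on a fixed neighbourhood of $\alpha$. Therefore $W_c\le W$ for small $c$, that is, $Q_c\preceq_3P$. The third power sum has increased by $3c$, a contradiction. ∎

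## 3. Proofs of Theorems 1 and 2(a)

We use a standard form of the Hermite–Kakeya–Obreschkoff theorem.

(∗∗) Let $A\in\mathcal H_d$ have zeros $a_i$, and let $B=bz^{d-1}+\cdots$ be real with $b\ge0$. If $A-tB$ is real-rooted for all real $t$, then $B/A=\sum_ic_i/(z-a_i)$ with $c_i\ge0$ and $\sum c_i=b$.

Indeed, if $B\ne0$, then $B/A$ takes no nonzero real value in the upper half-plane. Being an open map, it takes no real value there. So its imaginary part has constant sign, which forces its poles to be simple with residues of one sign.

The main step concerns the removal of several zeros at once. Compressions were used for the study of critical points by Malamud [9] and Pereira [12].

**Lemma 5.** Let $T$ be admissible, and let $S\in\mathcal H_{n-k}$ divide $P\in\mathcal H_n$. Then
$$TS=\sum_{|I|=k}c_I\,(TP)_I,\qquad c_I\ge0,\quad\sum_Ic_I=\gamma_k .$$

*Proof.* A real-rooted polynomial of degree at most $n$ is a limit of real-rooted polynomials of degree $n$. By Hurwitz's theorem, its image under $T$ is real-rooted or zero.

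We have $\gamma_0=1$. Suppose that $\gamma_j>0$ and $\gamma_{j+1}=0$. Then $T$ annihilates all polynomials of degree at most $n-j-1$. If $j=m$, this is part of the definition. Otherwise, for $R\in\mathcal H_{n-j-1}$, statement (∗∗) applied to $T(zR)/\gamma_j$ and $TR/\gamma_j$ gives $TR=0$, and such $R$ span the space in question. Hence either $TS=0$ and there is nothing to prove, or $\gamma_0,\dots,\gamma_k>0$.

In the latter case, choose $P=S_0,S_1,\dots,S_k=S$ by removing one linear factor at a time. Put $A_j=TS_j/\gamma_j\in\mathcal H_{m-j}$. Every $S_j-tS_{j+1}$ is real-rooted, so (∗∗) applies to $A_j$ and $A_{j+1}$.

Let $Y$ be the diagonal matrix of the zeros $y_1,\dots,y_m$ of $TP$. We construct subspaces $\mathbb R^m=E_0\supset\dots\supset E_k$ such that the compression $Y_j$ of $Y$ to $E_j$ has characteristic polynomial $A_j$. Given $E_j$, statement (∗∗) and the spectral theorem provide a unit vector $e\in E_j$ with
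$$A_{j+1}/A_j=\langle(z-Y_j)^{-1}e,e\rangle .$$
By Cramer's rule, $E_{j+1}=E_j\cap e^\perp$ has the required property.

Let the columns of a matrix $O$ be an orthonormal basis of $E_k$, and let $O_J$ be its submatrix with row set $J$. The Cauchy–Binet formula gives
$$A_k=\det\big(O^{\mathsf T}(z-Y)O\big)=\sum_{|J|=m-k}(\det O_J)^2\prod_{i\in J}(z-y_i).$$
Multiplying by $\gamma_k$ proves the lemma. ∎

**Proof of Theorem 1.** The relation $\{(Q,P):TQ\trianglelefteq_kTP\}$ is reflexive, transitive and closed. It therefore suffices to treat a single transfer, $Q=Sq$ and $P=Q-cS$ with $c>0$.

For $\varepsilon\ne0$, the operator $(1-\varepsilon D)^{m-1}T$ is admissible and maps $\mathcal H_n$ to polynomials with simple zeros [11]. Since $\trianglelefteq_k$ is closed, we may assume that $T$ itself has this property.

The vector $y(t)$ of zeros of $T(Q-tS)$, $0\le t\le c$, is then a smooth curve in the chamber $\{y_1>\dots>y_m\}$. Since $S$ divides $Q-tS\in\mathcal H_n$, Lemma 5 gives
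$$\dot y(t)=\sum_{|I|=k}c_I(t)V_I(y(t)),\qquad c_I(t)\ge0,\quad\sum_Ic_I(t)=\gamma_k.\tag{5}$$
Inside the chamber, following $V_I$ for a time $s\ge0$ subtracts $s$ from $\prod_{i\in I}(z-y_i)$. This is a $k$-transfer.

We approximate $y(t)$ by a chain of such transfers. Fix a compact convex neighbourhood $K$ of the curve inside the chamber, and let $h=c/N$ with $N$ a large integer. Set $\eta_0=y(0)$. Obtain $\eta_{l+1}$ from $\eta_l$ by following the fields $V_I$ in a fixed order, for the times $hc_I(lh)$.

The fields are bounded and Lipschitz on $K$. As long as the construction stays in $K$, we have, uniformly in $l$,
$$\eta_{l+1}=\eta_l+h\sum_Ic_I(lh)V_I(\eta_l)+O(h^2).$$
By (5) and Taylor's formula, the points $y(lh)$ satisfy the same relation. No continuity of the $c_I$ is needed here. Thus $e_l=|\eta_l-y(lh)|$ satisfies
$$e_{l+1}\le(1+Ch)e_l+Ch^2$$
with $C$ independent of $l$ and $N$. Hence $e_l=O(h)$ uniformly for $l\le N$. Inductively, this also keeps the construction inside $K$ when $N$ is large.

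So $\eta_N\to y(c)$, and closedness gives $TQ\trianglelefteq_kTP$. ∎

Theorem 2(a) follows from Theorem 1 and Lemma 4(ii).

## 4. Proof of Theorem 2(b)

Let $k\ge4$. We recall some facts about B-splines [4]. For real nodes $a_1,\dots,a_k$, not all equal, let $M$ be the density of $\sum\theta_ia_i$, where $\theta$ is uniformly distributed on the standard simplex. Then
$$f'[a_1,\dots,a_k]=\frac1{(k-1)!}\int f^{(k)}M,\qquad M(t)=(k-1)\,(\,\cdot-t)_+^{k-2}[a_1,\dots,a_k].\tag{6}$$
The value $M(t)$ is continuous in the nodes as long as none of them equals $t$. For distinct nodes, $M$ is a $C^{k-3}$ piecewise polynomial of degree $k-2$. It is positive strictly between the extreme nodes and zero elsewhere.

First let $n=k+2$. For $l=1,2,3$ put $I_l=\{l,\dots,l+k-1\}$. Given $A\in\mathcal H_n$, let $M_l$ be the B-spline with nodes $x_i(A)$, $i\in I_l$.

**Lemma 6.** Suppose that $A$ has simple zeros, that $c_1,c_2,c_3>0$, and that for some $t_0$,
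$$c_2M_2(t_0)<\min\{c_1M_1(t_0),\,c_3M_3(t_0)\}.\tag{7}$$
Then $c_1M_1-c_2M_2+c_3M_3\ge0$ on $\mathbb R$.

*Proof.* Let $g=c_1M_1-c_2M_2$. The step function $g^{(k-2)}$ has $k$ steps, hence at most $k-1$ sign changes. By Rolle's theorem and compactness of the support, each differentiation increases the number of sign changes by at least one. So $g$ has at most one sign change.

Now $g$ is positive at $t_0$ and on $(x_2(A),x_1(A))$, and it vanishes to the right of $x_1(A)$. Therefore $g\ge0$ on $[t_0,\infty)$. Symmetrically, $c_3M_3-c_2M_2\ge0$ on $(-\infty,t_0]$. ∎

Consider
$$A^*=z^3(z+1)^{k-1},\qquad R=(z+1)^2-3z(z+1)+21k\,z^2 .$$
The polynomials $A^*_{I_1},A^*_{I_2},A^*_{I_3}$ are $(z+1)^2$, $z(z+1)$ and $z^2$. They form a basis of the polynomials of degree at most two. So for $A$ near $A^*$ we can write
$$R=c_1A_{I_1}-c_2A_{I_2}+c_3A_{I_3},$$
where $(c_1,c_2,c_3)$ depends continuously on $A$ and equals $(1,3,21k)$ at $A^*$.

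At $A^*$ the B-splines are beta densities. For $0<\tau<1$,
$$\begin{aligned}
M_1(-\tau)&=\tfrac12(k-1)(k-2)(k-3)\,\tau^{k-4}(1-\tau)^2,\\
M_2(-\tau)&=(k-1)(k-2)\,\tau^{k-3}(1-\tau),\\
M_3(-\tau)&=(k-1)\,\tau^{k-2}.
\end{aligned}$$
At $t_0=-1/8$ we get $M_1/M_2=7(k-3)/2>3$ and $M_2/M_3=7(k-2)<7k$. Thus (7) holds at $A^*$, and hence on a neighbourhood of $A^*$ in $\mathcal H_n$.

The largest critical point of $A^*$ is $0$, and $R'(0)=-1$. Choose $Q$ with simple zeros in this neighbourhood, so close to $A^*$ that $w=x_1(Q')$ satisfies $R'(w)<0$. By (4), (6) and Lemma 6, there is an $\varepsilon>0$ such that
$$\frac d{dt}\sum_if\big(x_i(Q-tR)\big)=\frac1{(k-1)!}\int f^{(k)}\,(c_1M_1-c_2M_2+c_3M_3)\ge0$$
for $0\le t\le\varepsilon$ and all $f$ with $f^{(k)}\ge0$. So $P=Q-\varepsilon R$ satisfies $Q\preceq_kP$.

However, the largest zero of $Q'-tR'$ has initial velocity $R'(w)/Q''(w)<0$. After decreasing $\varepsilon$, we therefore have
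$$Q\preceq_kP,\qquad x_1(P')<x_1(Q').\tag{8}$$

If $n>k+2$, multiply both polynomials by $(z+L)^{n-k-2}$. This preserves $\preceq_k$. As $L\to\infty$, the largest critical points of the products converge to those of $P$ and $Q$, by Hurwitz's theorem and because they are bounded above. So (8) occurs in every degree $n\ge k+2$. By (∗), $D/n$ does not preserve $\preceq_k$.

For $\lambda<0$, the zeros of $P-\lambda P'$ are at most $x_1(P)$. Hence $x_1(P-\lambda P')\to x_1(P')$ as $\lambda\to-\infty$, and likewise for $Q$. By (8) and (∗), some $1-\lambda_0D$ with $\lambda_0<0$ fails to preserve $\preceq_k$.

Finally, for $a\ne0$ the map $P(z)\mapsto a^nP(z/a)$ either preserves or reverses $\preceq_k$, and it conjugates $1-\lambda_0D$ to $1-a\lambda_0D$. So preservation fails for every $\lambda\ne0$. ∎

## 5. Proof of Theorem 3

We use two classical tools. The first is the Coulson integral formula. If $A$ and $B$ are real monic polynomials of the same degree, with complex zeros $\alpha_l$ and $\beta_l$, then
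$$\int_{\mathbb R}\log\left|\frac{A(iy)}{B(iy)}\right|dy=\pi\sum_l\big(|\operatorname{Re}\alpha_l|-|\operatorname{Re}\beta_l|\big).\tag{9}$$
It follows by summing the principal-value identity $\int\log(|iy-\zeta|/|y|)\,dy=\pi|\operatorname{Re}\zeta|$ over the zeros.

The second is the matrix Fejér–Riesz theorem on the line [5, Chapter 12]. If a monic quadratic matrix polynomial $L(z)$ is positive semidefinite for all real $z$, then $L(z)=(z-Z^*)(z-Z)$ for some complex square matrix $Z$.

**Lemma 7.** Let $E\subset\mathbb R\setminus\{0\}$ be a finite union of compact intervals, and put
$$\Psi(z)=\int_E\frac{dt}{(z-t)^2}.$$
Let $c\ne0$ be real. Suppose that $c\Psi(0)\le1$ and that the rational function $1-c\Psi$ has only real zeros. Then
$$\int_{\mathbb R}\log|1-c\Psi(iy)|\,dy\le0 .$$

*Proof. Case $c>0$.* We do not use the hypothesis on the zeros in this case. By (9) the integral is continuous in $c$, so we may assume $c\Psi(0)<1$.

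For real $t\ne0$,
$$(iy-t)^{-2}=\int_0^\infty se^{-s|t|}e^{i\operatorname{sgn}(t)sy}\,ds .$$
Hence $\Psi(iy)=\int_{\mathbb R} g(s)e^{isy}ds$, where $g$ is nonnegative, bounded, continuous and integrable. Since $\Psi(iy)=O(y^{-2})$, Fourier inversion gives
$$\int_{\mathbb R}\Psi(iy)^l\,dy=2\pi\,g^{*l}(0)\ge0\qquad(l\ge1).$$
As $|c\Psi(iy)|\le c\Psi(0)<1$, the series $\log(1-c\Psi)=-\sum_{l\ge1}c^l\Psi^l/l$ can be integrated termwise. Taking real parts gives the claim.

*Case $c<0$.* Approximate $-c\Psi$ by Riemann sums
$$\Phi(z)=\sum_l\frac{b_l^2}{(z-t_l)^2},\qquad t_l\in E,\quad b_l\in\mathbb R.$$
On the imaginary axis these converge uniformly and have a common bound $C/(1+y^2)$. Moreover, $|1-c\Psi|$ is bounded away from zero on that axis, because the zeros of $1-c\Psi$ are real and $1-c\Psi(0)\ge1$. By dominated convergence it suffices to prove that $\int\log|1+\Phi(iy)|\,dy\le0$.

Put $X=\operatorname{diag}(t_l)$ and $L(z)=(z-X)^2+bb^{\mathsf T}$. Then
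$$1+\Phi(z)=\frac{\det L(z)}{\det(z-X)^2}.$$
The matrix $L(z)$ is positive semidefinite for real $z$. So $L(z)=(z-Z^*)(z-Z)$, and comparing coefficients gives $Z+Z^*=2X$. The zeros of $\det L$ are the eigenvalues $\zeta_l$ of $Z$ together with their conjugates.

Following Ky Fan, take an orthonormal basis $(e_l)$ in which $Z$ is triangular. Then $\operatorname{Re}\zeta_l=\langle Xe_l,e_l\rangle$, and so
$$\sum_l|\operatorname{Re}\zeta_l|\le\operatorname{tr}|X|=\sum_l|t_l| .$$
Formula (9) completes the proof. ∎

**Step 1: two linear factors.** Let
$$U=(1-\lambda D)P,\qquad V=(1-\mu D)P,\qquad F=(1-\lambda D)(1-\mu D)P .$$
We claim that
$$\sigma_j(F)+\sigma_j(P)\le\sigma_j(U)+\sigma_j(V).\tag{10}$$
For $j=n$ this is an equality, so let $j<n$. By continuity we may assume that $P$ has simple zeros, that $\lambda>\mu$, and that $\lambda\mu\ne0$.

The critical points of $P$ cut $\mathbb R$ into $n$ intervals. On each of them $P/P'$ increases from $-\infty$ to $\infty$. On the $i$-th interval from the right, it takes the values $0,\mu,\lambda$ at $x_i(P)$, $v_i=x_i(V)$ and $u_i=x_i(U)$, respectively. Thus
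$$u_1>v_1>u_2>v_2>\dots>u_n>v_n .$$
Direct expansion gives
$$UV-FP=\lambda\mu\,(P'^2-PP''),\qquad U'V-UV'=(\lambda-\mu)(P'^2-PP'').$$
Put $c=\lambda\mu/(\lambda-\mu)$ and $E=\bigcup_i[v_i,u_i]$, and let $\Psi(z)=\int_E(z-t)^{-2}dt$. Then
$$\frac{FP}{UV}=1-c\Big(\frac{U'}U-\frac{V'}V\Big)=1-c\Psi .\tag{11}$$
In particular, $1-c\Psi$ has only real zeros.

There is a point $a\in(u_{j+1},v_j)$ with $c\Psi(a)\le1$:

* If $\lambda>0>\mu$, then $c<0$ and any point of the interval will do.
* If $\lambda>\mu>0$, take $a=x_j(P)$.
* If $0>\lambda>\mu$, take $a=x_{j+1}(P)$.

In the last two cases, (11) gives $c\Psi(a)=1$.

Inequality (10) is invariant under translation, so we may assume $a=0$. Lemma 7 and (9) then give
$$\sum_{FP(\zeta)=0}|\zeta|\le\sum_{UV(\zeta)=0}|\zeta|,$$
with zeros counted according to multiplicity. The zeros of $FP$ and of $UV$ have the same sum, so the inequality also holds with $\zeta_+$ in place of $|\zeta|$. Each of $U$ and $V$ has exactly $j$ positive zeros. Therefore
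$$\sigma_j(F)+\sigma_j(P)\le\sum_{FP(\zeta)=0}\zeta_+\le\sum_{UV(\zeta)=0}\zeta_+=\sigma_j(U)+\sigma_j(V),$$
which proves (10).

**Step 2: products.** Let $\varphi=\prod_{i=1}^r(1-\lambda_iz)$ and $\psi=\prod_{i=1}^s(1-\mu_iz)$ with real $\lambda_i,\mu_i$. Put
$$P_{a,b}=\prod_{i\le a}(1-\lambda_iD)\prod_{i\le b}(1-\mu_iD)\,P\in\mathcal H_n .$$
By (10),
$$\sigma_j(P_{a+1,b+1})-\sigma_j(P_{a+1,b})-\sigma_j(P_{a,b+1})+\sigma_j(P_{a,b})\le0 .$$
Summing over $0\le a<r$ and $0\le b<s$ proves the theorem for these $\varphi,\psi$.

**Step 3: limits.** Up to a scalar, every function in $\mathcal{LP}$ that is nonzero at $0$ is a locally uniform limit of such products. Only finitely many Taylor coefficients act on $P$. So the theorem follows by continuity whenever $\varphi(0)\psi(0)\ne0$.

In general, write $\varphi=z^a\varphi_0$ and $\psi=z^b\psi_0$ with $\varphi_0(0)\psi_0(0)\ne0$. Apply the result to $(z+\varepsilon)^a\varphi_0$ and $(z+\varepsilon)^b\psi_0$, and let $\varepsilon\downarrow0$.

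The operator $D+\varepsilon$ does not increase the largest zero of a real-rooted polynomial. Hence all zeros stay bounded above, and those lost in the limit tend to $-\infty$. Each of the four limiting polynomials has degree at least $j$. So the four sums $\sigma_j$ converge to the required ones. ∎
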